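\documentclass[12pt,draftclsnofoot,onecolumn,letterpaper]{IEEEtran}

\usepackage[noadjust]{cite}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\xb}{{\bf x}}
\newcommand{\yb}{{\bf y}}
\newcommand{\wb}{{\bf w}}
\newcommand{\cb}{{\bf c}}
\newcommand{\Hb}{{\bf H}}
\newcommand{\ei}{\epsilon}
\newcommand{\fcal}{\mathcal{F}}
\newcommand{\kcal}{\mathcal{K}}
\newcommand{\xcal}{\mathcal{X}}
\newcommand{\ycal}{\mathcal{Y}}
\newcommand{\ical}{\mathcal{I}}

\title{The Optimal Load of Random Blind Updates\\ in Coded Caching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
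\maketitle

\begin{abstract}
A file whose $F$ subfiles are cached at $K$ users is overwritten at the server by a correlated file. The server keeps only the new version and must refresh all caches with one broadcast. Ghosh, Krishnan and Natarajan studied linear codes for worst-case changes, and asked for the information-theoretically optimal load when the two files have a known joint distribution. We determine this load to first order, over all codes, for memoryless updates that change about $\ei$ subfiles, with $\ei$ superpolynomial in $K$ and the caching ratio fixed. For the Maddah-Ali \& Niesen placement, with each subfile cached by $r$ users, it is $r/g$ times the Slepian--Wolf load, where $g$ solves $\binom{K}{g}/\binom{r}{g}\approx\ei$. For the placement of Yan et al.\ and Tang \& Ramamoorthy the factor is $\log F/\log\ei$. We also give bounds for general placements, and the first-order load of every negatively dependent placement when $\log\ei=o(K)$. The optimal scheme hashes the subfiles shared by groups of users. The main contribution is the converse. It splits the entropy of an arbitrary broadcast into a part that is useful to few users and a part that says almost nothing about a typical subfile.
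\end{abstract}

\section{Introduction}

Coded caching~\cite{MN} stores fragments of every file at the users, so that later requests can be served by a few coded broadcasts. In many centralized schemes the fragments, called subfiles, are placed according to a placement delivery array (PDA)~\cite{Yan}. The gains come from the way in which the caches overlap. In the Maddah-Ali \& Niesen (MN) placement, for instance, every set of $r$ users shares a subfile of its own. These overlapping copies have to be kept current when the library changes.

Ghosh, Krishnan and Natarajan~\cite{GKN} formulated this task as the \emph{blind update} problem. A file is overwritten by a similar one. The server retains no copy of the old version, so it cannot tell which subfiles have changed. Each user holds old versions of some subfiles and wants their new versions. For an adversary who changes at most $\ei$ subfiles, \cite{GKN} gives zero-error linear codes and lower bounds for linear codes. In particular, the best linear code for sparse updates of the MN placement with $K$ users sends the equivalent of about $2\ei(K-r)$ subfiles. That paper ends by asking for the information-theoretically optimal load when the old and new files are drawn from a known joint distribution. We address this question.

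Suppose that the $F$ pairs of old and new subfiles are independent and identically distributed, and let $h$ be the entropy of a new subfile given the old one. A single user holding the whole old file could be updated with about $Fh$ bits, even by a blind server~\cite{SW}. We call $Fh$ the \emph{Slepian--Wolf load}. With many caches there are two obvious strategies. Serving the users one at a time costs $rFh$, because every subfile is updated $r$ times. Compressing each subfile separately serves its $r$ users at once, but is wasteful when changes are rare, since the server must allow for a change in every subfile. The server therefore has to pool many subfiles in each transmission, and the more subfiles it pools, the fewer users can make use of the result.

One might hope to escape this trade-off by aligning interference, as the worst-case codes of~\cite{GKN} do, or by nonlinear coding. We prove that for the standard placements no code escapes it.

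\begin{example}\label{ex:cube}
Index the subfiles by $\{0,1\}^m$ and take $2m$ users, where user $(u,v)$ caches the subfiles $f$ with $f_u=v$. Let each subfile change independently with probability $\ei/F$. Divide the $m$ coordinates into blocks of size $g$, assuming that $g$ divides $m$. Fixing the coordinates of one block cuts the file into $2^g$ cells, and every cache is a disjoint union of cells belonging to one block.

If $2^g$ is well below $\ei$, every cell contains close to its expected number of changes. It can then be updated by a Slepian--Wolf code of about $2^{-g}Fh$ bits, for a total load of about $(m/g)Fh$. Taking $g$ slightly below $\log_2\ei$ gives $(\log F/\log\ei)\,Fh$. Thus an update of $\sqrt F$ subfiles costs twice the Slepian--Wolf load, however many users there are. Theorem~\ref{thm:negdep} shows that this factor of two cannot be reduced by any code.
\end{example}

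\subsection{Contributions}

Table~\ref{table} lists the results on the optimal load $L^*$. They hold as $K\to\infty$ with a fixed caching ratio $\beta=r/K$, for updates of size $\ei$ in the sense of Definition~\ref{def:size}. This includes the random substitution of $\ei$ subfiles of any length, for $\ei$ ranging from superpolynomial in $K$ to a constant fraction of $F$. It also includes every fixed joint distribution. In the table, $\gamma(\ln\ei)$ is the interpolated solution $g$ of $\binom Kg/\binom rg=\ei$, and $\Delta=\ln\binom Kr-\ln F$.

\begin{table}[!t]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
\textsc{Placement} & \textsc{Regime} & \textsc{Asymptotic value of} $L^*/(Fh)$ & \textsc{Result}\\
\hline\hline
Any PDA satisfying~\eqref{eq:pda} & any $\ei$ & between $r/\gamma(\ln\ei+\Delta)$ and $r/\gamma(\ln\ei)$ & Theorem~\ref{thm:any}\\
\hline
Negatively dependent & $\ln\ei=o(K)$ & $r\ln(1/\beta)/\ln\ei$ & Theorem~\ref{thm:negdep}\\
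\hline
Maddah-Ali \& Niesen~\cite{MN} & any $\ei$ & $r/\gamma(\ln\ei)$ & Theorem~\ref{thm:MN}\\
\hline
Yan et al.~\cite{Yan}, Tang \& Ramamoorthy~\cite{TR} & any $\ei$ & $\ln F/\ln\ei$ & Theorem~\ref{thm:Yan}\\
\hline
\end{tabular}
\caption{The optimal load relative to the Slepian--Wolf load.}
\label{table}
\end{table}

\textit{1. A scheme for general placements (Section~\ref{sec:scheme}):}
We send linear hashes of the subfiles that are common to groups of $g$ users, and each user decodes its hashes jointly. The load is $(r/g)Fh$ plus an explicit overhead (Theorem~\ref{thm:scheme}). For substitutions of long subfiles, decoding takes polynomial time (Corollary~\ref{cor:efficient}).

\textit{2. A converse for arbitrary codes (Section~\ref{sec:general}):}
The usual way to bound the load is to order the users and add up the new information that each one needs. In the random model this never gives more than $Fh$. We instead split the entropy of the broadcast into two parts. The first is useful to at most $g$ users on average. The second is useful to at least $g$ users even after it is restricted to any set of subfiles, and we show that this forces it to carry very little information about a typical subfile. The resulting bound (Theorem~\ref{thm:converse}) is non-asymptotic and holds for every memoryless source.

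\textit{3. The optimal load (Sections~\ref{sec:negdep}--\ref{sec:Yan}):}
The scheme and the converse agree to first order for the two families of PDAs whose asymptotics were studied in~\cite{GKN}, over the whole range of $\ei$ above. When $\ln\ei=o(K)$ they agree for all negatively dependent placements.

Section~\ref{sec:model} describes the model, Section~\ref{sec:prelim} collects preliminaries, and Section~\ref{sec:conclusion} discusses what remains open.

\subsection{Related Work}

The closest work is~\cite{GKN}, together with the equivalent problem of broadcasting with noisy side information~\cite{GN}. Worst-case updates of coded storage were treated in~\cite{PM}. We know of no earlier result on the probabilistic question of~\cite{GKN}.

Our problem is an instance of source coding with side information at several decoders~\cite{Sgarro,TCG}. That literature fixes the number of decoders and lets the block length grow. In such a limit each subfile could be compressed separately and the load would be $Fh$, so the penalty found here is a one-shot effect. Our scheme uses the standard tools of that area, namely random linear hashing and a union bound over subsets~\cite{SW,Csiszar}. In blind index coding~\cite{KMA}, a strong data processing inequality expresses the ignorance of the sender. We use an inequality in the reverse direction for the same purpose. A trade-off of similar shape appears in~\cite{Shanmugam}, where a gain $g$ in cached delivery is shown to need roughly $\beta^{-g}$ packets per file. That bound concerns random placements and clique-cover delivery.

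Polymatroid converses are standard in index coding; see, e.g.,~\cite{BKL}. The splitting in Lemma~\ref{lem:split} is the maximization step behind principal partitions~\cite{Fujishige} and Harder--Narasimhan filtrations~\cite{Randriam}. The stability condition that it produces has the form of the dimension condition for Brascamp--Lieb inequalities~\cite{BCCT}. Geometric decay of a rank potential was used in~\cite{AG} to bound the subpacketization of linear regenerating codes. To our knowledge, the inequalities for stable polymatroids in Lemmas~\ref{lem:binomial} and~\ref{lem:negdep}, and their use in a source coding converse, are new.

\noindent
\emph{Notation:} For a vector $\xb$ and an index set $A$, $\xb_A$ is the corresponding subvector. We write $[n]=\{1,\dots,n\}$ and omit the braces around one-element sets. Entropies are in bits unless stated otherwise, and $H_2$ is the binary entropy function.

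\section{System Model}\label{sec:model}

\subsection{Cache Placement}

Let $\kcal$ index the $K$ users and $\fcal$ the $F$ subfiles of the file being replaced. Only the placement part of a PDA matters for updates. User $k$ caches the subfiles in $\xcal_k\subseteq\fcal$, and $\ycal_k=\fcal\setminus\xcal_k$. Let $\kcal_f=\{k: f\in\xcal_k\}$ be the set of users that cache subfile $f$. Following~\cite{GKN}, we assume throughout that
\begin{equation}\label{eq:pda}
|\xcal_k|=Z \text{ for all } k,\qquad |\kcal_f|=r\text{ for all } f,\qquad \text{the sets }\kcal_f\text{ are distinct},
\end{equation}
where $1\le r<K$. Hence $KZ=rF$, the caching ratio is $\beta=Z/F=r/K$, and $F\le\binom Kr\le 2^K$.

\subsection{The Random Blind Update Problem}

The old file is $\wb=(w_f)_{f\in\fcal}$ and the new file is $\xb=(x_f)_{f\in\fcal}$. The pairs $(w_f,x_f)$ are independent, with a common known distribution $P$ on $\Fb_2^B\times\Fb_2^B$. We assume $h=H(x_f|w_f)>0$.

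\begin{definition}
A \emph{code of load $L$} consists of an arbitrary map $\xb\mapsto\cb\in\{0,1\}^L$ and, for each user $k$, a decoder that estimates $\xb_{\xcal_k}$ from $(\cb,\wb_{\xcal_k})$. The error probability of user $k$ is $p_k$, and $\bar p=\frac1K\sum_k p_k$.
\end{definition}

Randomness that is independent of the files can be fixed without increasing $\bar p$, so we consider deterministic codes.

Two further parameters of $P$ enter our bounds. The first is
\[
b=\log_2\max_w|\{x: P(w,x)>0\}|,\qquad 1\le b\le B .
\]
The second is the smallest number $\eta$ such that
\begin{equation}\label{eq:eta}
I(U;x_f|w_f)\le\eta\, I(U;x_f)
\end{equation}
for every finite-valued $U$ for which $U-x_f-w_f$ is a Markov chain. The left side equals $I(U;x_f)-I(U;w_f)$, so $\eta\le1$. The ratio $Fh/b$ measures the update in units of the largest change that one subfile can carry. The number $\eta$ bounds the fraction of a description of $x_f$ that is new to someone who knows $w_f$. Both $Fh/b$ and $F\eta$ are substitutes for the number of changed subfiles.

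For asymptotic statements we take a sequence of problems with $K\to\infty$ and $\beta\in(0,1)$ fixed. The length $B$ and the distribution $P$ may depend on $K$.

\begin{definition}\label{def:size}
The update has \emph{size} $\ei=\ei(K)\le F$ if, for some positive sequence $\kappa\to0$,
\begin{equation}\label{eq:size}
Fh/b\ge\ei^{1-\kappa},\qquad F\eta\le\ei^{1+\kappa},\qquad K^6\le\ei^{\kappa}.
\end{equation}
\end{definition}

The last condition can be met precisely when $\ln\ei/\ln K\to\infty$. In the standard placements $F$ is exponential in $K$, so it excludes only updates that are polylogarithmic in $F$.

\begin{lemma}\label{lem:models}
Suppose $\ln\ei/\ln K\to\infty$. Each of the following updates has size $\ei$.
\begin{enumerate}
\item \emph{Random substitution:} $x_f=w_f+e_f$, where $w_f$ is uniform, $e_f$ is independent of $w_f$, $\Pr[e_f\ne0]=\ei/F\le\frac12$, and all nonzero values of $e_f$ are equally likely. The length $B$ is arbitrary.
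\item \emph{General additive noise:} the same model with any distribution on the nonzero values of $e_f$, provided $B\le\ei^{o(1)}$.
\item \emph{A fixed source:} $P$ does not depend on $K$, and $\ei=F$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:models}.
\end{proof}

The first model is the probabilistic counterpart of the model in~\cite{GKN}.

We write $L^*\lesssim\Lambda$ if there are $\Fb_2$-linear codes of load at most $(1+o(1))\Lambda$ for which, with probability tending to one, all users decode correctly. We write $L^*\gtrsim\Lambda$ if every sequence of codes with $\bar p\to0$ has load at least $(1-o(1))\Lambda$. If both hold, we write $L^*\sim\Lambda$. Thus our achievability results use the stronger error criterion and our converses use the weaker one.

\section{Preliminaries}\label{sec:prelim}

\subsection{A Truncated Information Density}

Let $b'=b+\log_2F$, so that $b'\le2bK$. Define $\jmath(w,x)=\min\{-\log_2P(x|w),\,b'\}$ if $P(w,x)>0$, and $\jmath(w,x)=\infty$ otherwise. Then $\jmath\ge0$, and
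\begin{equation}\label{eq:j1}
\jmath(w_f,x_f)\le b'\ \text{ almost surely},\qquad \Eb\,\jmath(w_f,x_f)\le h .
\end{equation}
For $A\subseteq\fcal$ put $\jmath_A(\yb)=\sum_{f\in A}\jmath(w_f,y_f)$. For each $w$ we have $\sum_x2^{-\jmath(w,x)}\le1+2^{b-b'}=1+1/F$. Hence, for every $\wb$,
\begin{equation}\label{eq:j2}
\sum_{\yb\in(\Fb_2^B)^A}2^{-\jmath_A(\yb)}<4 .
\end{equation}

A cache is much larger than its update, so Fano's inequality is needed in the following sharpened form. Let $\tau=4\sqrt{b'/(Zh)}$. Under~\eqref{eq:size} we have $b'/(Zh)\le2K/(\beta\ei^{1-\kappa})$, and so $\tau\to0$.

\begin{lemma}\label{lem:fano}
Every code satisfies $\sum_k I(\cb;\xb_{\xcal_k}|\wb_{\xcal_k})\ge(1-\bar p-\tau)\,rFh$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:fano}.
\end{proof}

\subsection{The Polymatroid of a Code}

A \emph{polymatroid} on $\fcal$ is a nondecreasing submodular function $\rho:2^{\fcal}\to\mathbb R$ with $\rho(\emptyset)=0$. Write $\rho(A|C)=\rho(A\cup C)-\rho(C)$. This quantity is nondecreasing in $A$ and nonincreasing in $C$, and $\rho(\cdot|C)$ is again a polymatroid. Submodularity also gives
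\begin{equation}\label{eq:sub}
\rho(A|C)\le\rho(A)-\rho(A\cap C).
\end{equation}
To a code we associate the function
\begin{equation}\label{eq:rho}
\rho(A)=H(\cb\,|\,\xb_{\fcal\setminus A}).
\end{equation}
It is nondecreasing, with $\rho(\emptyset)=0$ and $\rho(\fcal)=H(\cb)\le L$. It is submodular, because $H(\cb,\xb_{\fcal\setminus A})$ is submodular in $A$ and $H(\xb_{\fcal\setminus A})$ is modular. For a linear code and a uniform file, $\rho(A)$ is the rank of the columns of the encoder that belong to $A$. In that case $\rho(\fcal|\ycal_k)$ is the number of interference-free equations available to user $k$.

\section{A Scheme for Random Blind Updates}\label{sec:scheme}

Call $(f,k)$ a \emph{demand} if $f\in\xcal_k$. There are $rF$ demands. A group of users $G\subseteq\kcal$ \emph{serves} the demand $(f,k)$ if $k\in G\subseteq\kcal_f$.

\begin{definition}
A \emph{$(g,\theta)$-cover} is a probability distribution on groups of $g$ users under which every demand is served with probability exactly $\theta$.
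\end{definition}

\begin{theorem}\label{thm:scheme}
Suppose the placement has a $(g,\theta)$-cover with $\theta\ge2^{-K}$. For every $P$ there is an $\Fb_2$-linear code under which all users decode correctly with probability at least $1-1/K$, and whose load satisfies
\[
L\le\Big(1+\frac7K\Big)\frac rg\,Fh+O\Big(\frac{K^4b}{\theta}\Big).
\]
The implied constant is absolute.
\end{theorem}

\subsection{Construction of the Code}

Let $\delta=1/K$, $N=\lceil3\delta^{-2}\ln(4rF)/\theta\rceil$ and $n=N\theta$. Draw $N$ groups independently from the cover. The number of groups serving a given demand is binomial with mean $n$. By the Chernoff bound it lies outside $[(1-\delta)n,(1+\delta)n]$ with probability at most $2e^{-\delta^2n/3}\le1/(2rF)$. We may therefore fix groups $G_1,\dots,G_N$ for which this number lies in the interval for every demand.

The \emph{cell} of $G_i$ is $C_i=\bigcap_{k\in G_i}\xcal_k$. The group $G_i$ serves exactly $g|C_i|$ demands, so
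\begin{equation}\label{eq:cells}
g\sum_{i}|C_i|\le(1+\delta)\,n\,rF .
\end{equation}
Put $u=\ln(2NK)$ and $v=\log_2(16NK^2)$, and define
\[
a_i=(1+\delta)|C_i|h+\frac{b'u}{\delta},\qquad l_i=\Big\lceil\frac{a_i}{(1-\delta)n}+v\Big\rceil .
\]
Let the $\Hb_i$ be independent uniformly random binary matrices of size $l_i\times B|C_i|$. The server broadcasts $\Hb_i\xb_{C_i}$ for every $i\in[N]$.

User $k$ uses the indices in $\ical_k=\{i:k\in G_i\}$, whose cells lie inside $\xcal_k$. It calls a candidate $\yb\in(\Fb_2^B)^{\xcal_k}$ \emph{plausible} if $\jmath_{C_i}(\yb)\le a_i$ for all $i\in\ical_k$. It outputs a plausible candidate with $\Hb_i\yb_{C_i}=\Hb_i\xb_{C_i}$ for all $i\in\ical_k$, if there is one.

A single hash is too short to determine its cell. The user relies on the fact that each of its subfiles lies in about $n$ of its cells.

\subsection{Technical Proofs}

\begin{lemma}\label{lem:typical}
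With probability at least $1-1/(2K)$, we have $\jmath_{C_i}(\xb)\le a_i$ for all $i\in[N]$.
\end{lemma}
\begin{proof}
For $0\le z\le b'$, convexity gives $e^{\delta z/b'}\le1+(e^\delta-1)z/b'\le1+\delta(1+\delta)z/b'$. By~\eqref{eq:j1} and independence,
$\Eb\exp(\delta\jmath_{C_i}(\xb)/b')\le\exp(\delta(1+\delta)|C_i|h/b')$.
Markov's inequality yields $\Pr[\jmath_{C_i}(\xb)>a_i]\le e^{-u}=1/(2NK)$. Now sum over $i$.
\end{proof}

\begin{lemma}\label{lem:hash}
Fix $\wb$, $\xb$ and a user $k$. The probability, over the matrices, that some plausible $\yb\neq\xb_{\xcal_k}$ matches all the hashes used by $k$ is at most $1/(2K^2)$.
\end{lemma}
\begin{proof}
Classify such candidates by the set $\ical=\{i\in\ical_k:\yb_{C_i}\ne\xb_{C_i}\}$. This set is nonempty, since every demand is served. Given $\ical$, let $D$ consist of those $f\in\xcal_k$ for which every $i\in\ical_k$ with $f\in C_i$ belongs to $\ical$. A candidate of class $\ical$ agrees with $\xb$ outside $D$. Each $f\in D$ lies in at least $(1-\delta)n$ cells indexed by $\ical$. As $\jmath\ge0$, a plausible candidate satisfies
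\[
(1-\delta)\,n\,\jmath_D(\yb)\le\sum_{i\in\ical}\jmath_{C_i}(\yb)\le\sum_{i\in\ical}a_i .
\]
By~\eqref{eq:j2}, there are at most $4\prod_{i\in\ical}2^{a_i/((1-\delta)n)}$ plausible candidates of class $\ical$. Each matches the hashes with probability $\prod_{i\in\ical}2^{-l_i}$. The probability in question is therefore at most
\[
4\sum_{\ical\ne\emptyset}2^{-v|\ical|}\le4\big((1+2^{-v})^N-1\big)\le8N2^{-v}=\frac1{2K^2}. \qedhere
\]
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:scheme}}
By Lemmas~\ref{lem:typical} and~\ref{lem:hash}, the probability that some user errs is at most $1/K$ on average over the matrices. Fix matrices that achieve this bound. By~\eqref{eq:cells},
\[
L=\sum_il_i\le\frac{(1+\delta)^2}{1-\delta}\cdot\frac rg\,Fh+\frac{b'u}{\delta(1-\delta)\theta}+N(v+1).
\]
The first factor is at most $1+7\delta$, since $\delta\le\frac12$. Finally $N=O(K^3/\theta)$, $u,v=O(K)$ and $b'\le2bK$, so the last two terms are $O(K^4b/\theta)$. \hfill\IEEEQED

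We use the theorem through the following corollary.

\begin{corollary}\label{cor:scheme}
If the update has size $\ei$ and there is a $(g,\theta)$-cover with $1/\theta\le\min\{2^K,K\ei^{1-2\kappa}\}$, then $L^*\lesssim(r/g)Fh$.
\end{corollary}
\begin{proof}
By~\eqref{eq:size}, $K^4b/\theta\le K^5\ei^{-\kappa}Fh\le Fh/K$. This is negligible because $g\le r$.
\end{proof}

\begin{corollary}\label{cor:efficient}
For random substitutions with $B/K^2\to\infty$, the load in Corollary~\ref{cor:scheme} is achieved by linear codes that are encoded and decoded in time polynomial in $FB$.
\end{corollary}
\begin{proof}
See Appendix~\ref{app:efficient}.
\end{proof}

\section{Converse Bounds and the Optimal Load}\label{sec:converse}

We first prove a converse for general placements. We then sharpen it for negatively dependent placements, and evaluate the bounds for the PDAs of~\cite{MN} and~\cite{Yan,TR}.

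\subsection{General Results for any PDA}\label{sec:general}

\subsubsection{A generic lower bound}

The following property says that a code has multicast gain at least $g$ on every set of subfiles.

\begin{definition}
Let $g>0$. A polymatroid $\rho$ on $\fcal$ is \emph{$g$-stable} if
\begin{equation}\label{eq:stable}
\sum_{k\in\kcal}\rho(A|\ycal_k)\ge g\,\rho(A)\qquad\text{for all }A\subseteq\fcal .
\end{equation}
Let $M(g)$ be the smallest nonnegative number such that every $g$-stable polymatroid satisfies $\sum_{f\in\fcal}\rho(f)\le M(g)\,\rho(\fcal)$.
\end{definition}

Note that $M(g)$ depends only on the placement.

\begin{theorem}\label{thm:converse}
For every placement, every $P$ and every $g>0$, every code satisfies
\[
L\ \ge\ (1-\bar p-\tau)\,\frac{rFh}{\max\{g,\ \eta\, rM(g)\}} .
\]
\end{theorem}

The proof rests on two lemmas. The first shows that any polymatroid becomes stable once a part of low gain is removed.

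\begin{lemma}\label{lem:split}
For every polymatroid $\rho$ and every $g>0$ there is a set $Q\subseteq\fcal$ such that $\sum_k\rho(Q|\ycal_k)\le g\rho(Q)$ and $\rho(\cdot|Q)$ is $g$-stable.
\end{lemma}
\begin{proof}
Let $Q$ maximize $\Phi(Q)=g\rho(Q)-\sum_k\rho(Q|\ycal_k)$. The first claim is the inequality $\Phi(Q)\ge\Phi(\emptyset)=0$. For any $A$,
\[
0\ge\Phi(Q\cup A)-\Phi(Q)=g\rho(A|Q)-\sum_k\rho(A|Q\cup\ycal_k),
\]
and this is~\eqref{eq:stable} for the polymatroid $\rho(\cdot|Q)$.
\end{proof}

The second lemma uses the blindness of the server. It shows that, outside $Q$, only a fraction $\eta$ of what the broadcast says about individual subfiles is new to a user.

\begin{lemma}\label{lem:blind}
Let $\rho$ be the polymatroid~\eqref{eq:rho} of a code. For every $Q\subseteq\fcal$ and every user $k$,
\[
I(\cb;\xb_{\xcal_k}|\wb_{\xcal_k})\le\rho(Q|\ycal_k)+\eta\sum_{f\in\xcal_k}\rho(f|Q).
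\]
\end{lemma}
\begin{proof}
Write $X=\xcal_k$ and $D=X\setminus Q$. Since $\cb$ is a function of $\xb$ and the pairs $(w_f,x_f)$ are independent, $H(\cb|\xb_A,\wb_A)=H(\cb|\xb_A)$ for every $A$. Using $H(\cb|\wb_X)\le H(\cb|\wb_D)$, we get
\[
I(\cb;\xb_X|\wb_X)=H(\cb|\wb_X)-H(\cb|\xb_X)
\le\big[H(\cb|\xb_D)-H(\cb|\xb_X)\big]+I(\cb;\xb_D|\wb_D).
\]
The bracket equals $\rho(Q\cup\ycal_k)-\rho(\ycal_k)=\rho(Q|\ycal_k)$.

For $f\in D$ put $U_f=(\cb,\xb_{D\setminus f})$. By the chain rule, and because conditioning reduces entropy,
\[
I(\cb;\xb_D|\wb_D)\le\sum_{f\in D}\big[H(x_f|w_f)-H(x_f|\cb,\wb_D,\xb_{D\setminus f})\big]=\sum_{f\in D}I(U_f;x_f|w_f).
\]
The equality holds because $\wb_{D\setminus f}$ is independent of $(\cb,x_f,w_f)$ given $\xb_{D\setminus f}$. Now $U_f$ is a function of $\xb$, so $U_f-x_f-w_f$ is a Markov chain and~\eqref{eq:eta} applies. It remains to note that
\[
I(U_f;x_f)=H(\cb|\xb_{D\setminus f})-H(\cb|\xb_D)=\rho(f|Q\cup\ycal_k)\le\rho(f|Q). \qedhere
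\]
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:converse}}
Apply Lemma~\ref{lem:split} to the polymatroid of the code, and sum Lemma~\ref{lem:blind} over the users. Each subfile is counted $r$ times, so Lemma~\ref{lem:fano} gives
\[
(1-\bar p-\tau)\,rFh\le\sum_k\rho(Q|\ycal_k)+\eta r\sum_f\rho(f|Q)
\le g\,\rho(Q)+\eta\, rM(g)\,\rho(\fcal|Q).
\]
The theorem follows from $\rho(Q)+\rho(\fcal|Q)=H(\cb)\le L$. \hfill\IEEEQED

\subsubsection{Stable polymatroids}

We now bound $M(g)$. For a set of users $S$, let $\fcal_S=\{f:\kcal_f\subseteq S\}$ be the set of subfiles that are cached only within $S$. Then $\fcal_S\cap\ycal_k=\fcal_{S\setminus k}$. By~\eqref{eq:sub}, every polymatroid satisfies
\begin{equation}\label{eq:drop}
\rho(\fcal_S|\ycal_k)\le\rho(\fcal_S)-\rho(\fcal_{S\setminus k}),
\end{equation}
and both sides vanish when $k\notin S$.

\begin{lemma}\label{lem:binomial}
For every integer $1\le g\le r$, we have $M(g)\le\binom{K-g}{r-g}$.
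\end{lemma}
\begin{proof}
Let $\rho$ be $g$-stable and let $|S|=s$. Apply~\eqref{eq:stable} to $\fcal_S$ and use~\eqref{eq:drop} to obtain
\[
\sum_{k\in S}\rho(\fcal_{S\setminus k})\le(s-g)\,\rho(\fcal_S).
\]
Put $\Sigma_s=\sum_{|S|=s}\rho(\fcal_S)$. Summing over $S$ gives $(K-s+1)\Sigma_{s-1}\le(s-g)\Sigma_s$. Hence
\[
\Sigma_r\le\Sigma_K\prod_{s=r+1}^K\frac{s-g}{K-s+1}=\binom{K-g}{r-g}\rho(\fcal).
\]
By~\eqref{eq:pda}, $\Sigma_r=\sum_f\rho(f)$.
\end{proof}

\begin{remark}
For the MN placement the lemma is an equality. Let $C$ be the cell of a group of $g$ users, and let $\rho(A)$ be $1$ if $A$ meets $C$ and $0$ otherwise. This polymatroid is $g$-stable, and $\sum_f\rho(f)=|C|=\binom{K-g}{r-g}$. It describes one parity bit of the cell. So the transmissions of Section~\ref{sec:scheme} are extremal among all stable polymatroids, linear or not.
\end{remark}

\subsubsection{Asymptotic bounds}

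For integers $0\le g\le r$ define
\[
\psi(g)=\ln\frac{\binom Kg}{\binom rg}=\sum_{i=0}^{g-1}\ln\frac{K-i}{r-i},
\]
and extend $\psi$ to $[0,r]$ by linear interpolation. Let $\gamma(y)=\psi^{-1}(y)$ for $0\le y\le\psi(r)$, and $\gamma(y)=r$ for larger $y$.

The slopes of $\psi$ increase, starting from $\ln(1/\beta)$. So $\gamma$ is concave and nondecreasing with $\gamma(0)=0$, and
\begin{equation}\label{eq:gamma}
\frac{r\,y}{\psi(r)}\le\gamma(y)\le\frac{y}{\ln(1/\beta)}\qquad\text{for }0\le y\le\psi(r).
\end{equation}
Moreover $\ln\ei\le\ln F\le\psi(r)=\ln\binom Kr\le KH_2(\beta)\ln2$, so $\gamma(\ln\ei)\to\infty$. By concavity, multiplying $y$ by $1+o(1)$ multiplies $\gamma(y)$ by $1+o(1)$. Thus neither such a change nor rounding to an integer affects the asymptotics below.

\begin{theorem}\label{thm:any}
Let $\Delta=\ln\binom Kr-\ln F$. For every placement satisfying~\eqref{eq:pda} and every update of size $\ei$,
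\[
\frac{r}{\gamma(\ln\ei+\Delta)}\,Fh\ \lesssim\ L^*\ \lesssim\ \frac{r}{\gamma(\ln\ei)}\,Fh .
\]
\end{theorem}
\begin{proof}
For the upper bound take $g=\lfloor\gamma((1-2\kappa)\ln\ei)\rfloor$. The uniform distribution on all groups of $g$ users is a cover with
\[
\theta=\binom{r-1}{g-1}\Big/\binom Kg=\frac gr\,e^{-\psi(g)} .
\]
Hence $1/\theta\le\min\{2^K,K\ei^{1-2\kappa}\}$, and Corollary~\ref{cor:scheme} applies.

For the lower bound put $y=(1+2\kappa)\ln\ei+\Delta$ and $g=\lceil\gamma(y)\rceil\le r$. By Theorem~\ref{thm:converse} it suffices to show that $\eta rM(g)\le g$. If $g=r$, this follows from $\eta\le1$ and $M(r)\le1$. Otherwise $\psi(g)\ge y$, and Lemma~\ref{lem:binomial} gives
\[
M(g)\le\binom{K-g}{r-g}=\binom Kre^{-\psi(g)}\le F\ei^{-1-2\kappa}.
\]
By~\eqref{eq:size}, $\eta rM(g)\le r\ei^{-\kappa}\le1\le g$.
\end{proof}

\begin{remark}
The two bounds agree whenever $\Delta=o(\ln\ei)$. The lower bound also shows that no PDA satisfying~\eqref{eq:pda} approaches the Slepian--Wolf load if $\ei/F\le e^{-cK}$ for a constant $c>0$. Indeed, in that case $\ln\ei+\Delta\le\psi(r)-cK$, whereas $\psi(r)-\psi(r-j)=\ln\binom{K-r+j}{j}$ is $o(K)$ for $j=o(K)$.
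\end{remark}

\subsection{Negatively Dependent Placements}\label{sec:negdep}

Lemma~\ref{lem:binomial} is weak when $F$ is much smaller than $\binom Kr$. We can do better if the presence of a subfile in one cache makes it less likely to be in the others.

\begin{definition}
Let $f$ be uniform on $\fcal$. The placement is \emph{negatively dependent} if, for every user $k$ and every nondecreasing function $\chi$ on the subsets of $\kcal\setminus k$,
\[
\Eb[\chi(\kcal_f\setminus k)\mid k\in\kcal_f]\le\Eb[\chi(\kcal_f)\mid k\notin\kcal_f].
\]
\end{definition}

This holds whenever the indicators of the events $\{k\in\kcal_f\}$ are negatively associated~\cite{JP}. It holds in particular for \emph{products of MN placements}, in which the users are divided into blocks and the sets $\kcal_f$ are all the sets containing a fraction $\beta$ of each block. To see this, take a uniform $\kcal_f$ containing $k$, and replace $k$ by a uniformly chosen user of its block outside $\kcal_f$. The result is uniform among the sets avoiding $k$, and it contains $\kcal_f\setminus k$.

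\begin{lemma}\label{lem:negdep}
A negatively dependent placement has $M(g)\le F\beta^g$ for every $g>0$.
\end{lemma}
\begin{proof}
Let $\rho$ be $g$-stable and let $f$ be uniform on $\fcal$. Let $R$ be an independent set that contains each user independently with probability $\sigma$. Put $S=\kcal_f\cup R$ and $\varphi(\sigma)=\Eb\,\rho(\fcal_S)$. Then $\varphi$ is a polynomial with $\varphi(0)=\frac1F\sum_f\rho(f)$ and $\varphi(1)=\rho(\fcal)$. For each user define
\[
d_k=\Eb\big[\rho(\fcal_{S\cup k}|\ycal_k)\,\big|\,k\notin\kcal_f\big].
\]
Adding $k$ to $R$ changes $S$ only if $k\notin\kcal_f$, an event of probability $1-\beta$. Differentiating with respect to each inclusion probability and using~\eqref{eq:drop}, we get
\begin{equation}\label{eq:deriv}
\varphi'(\sigma)=(1-\beta)\sum_k\Eb\big[\rho(\fcal_{S\cup k})-\rho(\fcal_{S\setminus k})\,\big|\,k\notin\kcal_f\big]\ge(1-\beta)\sum_kd_k .
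\end{equation}

Next, $\rho(\fcal_S|\ycal_k)$ vanishes unless $k\in S$. The event $\{k\in R\}$ is independent of $(f,S\cup k)$, so
\[
\Eb\,\rho(\fcal_S|\ycal_k)=\beta\,\Eb\big[\rho(\fcal_{S\cup k}|\ycal_k)\,\big|\,k\in\kcal_f\big]+(1-\beta)\sigma\,d_k .
\]
The function $\chi(V)=\Eb_R\,\rho(\fcal_{V\cup R\cup k}|\ycal_k)$ is nondecreasing. By negative dependence, the conditional expectation in the last display is at most $d_k$. Writing $\lambda(\sigma)=\beta+(1-\beta)\sigma$, we deduce from~\eqref{eq:stable} and~\eqref{eq:deriv} that
\[
g\,\varphi(\sigma)\le\sum_k\Eb\,\rho(\fcal_S|\ycal_k)\le\lambda(\sigma)\sum_kd_k\le\frac{\lambda(\sigma)}{1-\beta}\,\varphi'(\sigma).
\]
Hence $\varphi(\sigma)\lambda(\sigma)^{-g}$ is nondecreasing on $[0,1]$, which gives $\varphi(0)\le\beta^g\varphi(1)$.
\end{proof}

\begin{theorem}\label{thm:negdep}
Consider negatively dependent placements and an update of size $\ei$, and let
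\[
\Lambda=\frac{r\ln(1/\beta)}{\ln\ei}\,Fh .
\]
Then $L^*\gtrsim\Lambda$. If $\ln\ei=o(K)$, then $L^*\sim\Lambda$. For every $\ei$ we have $L^*\lesssim\frac{H_2(\beta)}{\beta\log_2(1/\beta)}\Lambda$, and this factor is at most $2$ when $\beta\le\frac12$.
\end{theorem}
\begin{proof}
Take $g=(1+2\kappa)\ln\ei/\ln(1/\beta)$. Lemma~\ref{lem:negdep} and~\eqref{eq:size} give $\eta rM(g)\le r\ei^{-\kappa}\le1$, which is below $g$ for large $K$. The lower bound now follows from Theorem~\ref{thm:converse}.

The upper bounds come from Theorem~\ref{thm:any}. If $\ln\ei=o(K)$, then $\gamma(\ln\ei)=o(K)$ by~\eqref{eq:gamma}. On this range the slopes of $\psi$ are $\ln(1/\beta)+o(1)$, so $\gamma(\ln\ei)=(1+o(1))\ln\ei/\ln(1/\beta)$. In general, \eqref{eq:gamma} gives $\gamma(\ln\ei)\ge\beta\log_2\ei/H_2(\beta)$. The last claim is the inequality $(1-\beta)\ln\frac1{1-\beta}\le\beta\ln\frac1\beta$ for $\beta\le\frac12$.
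\end{proof}

Some assumption on the placement is necessary here. Cloning every user multiplies $r$ by a constant while leaving $\beta$ and the update problem unchanged.

\subsection{The Maddah-Ali \& Niesen PDA}\label{sec:MN}

In this placement the sets $\kcal_f$ are all the $r$-subsets of $\kcal$. Thus $F=\binom Kr$ and $\Delta=0$, and the two bounds of Theorem~\ref{thm:any} coincide.

\begin{theorem}\label{thm:MN}
For the MN placement and every update of size $\ei$,
\[
L^*\sim\frac{r}{\gamma(\ln\ei)}\,Fh .
\]
\end{theorem}

Comparing with Theorem~\ref{thm:any}, we see that among PDAs with the same $K$ and $r$, the MN placement has asymptotically the largest penalty for an update of a given size. The formula has three regimes.

\subsubsection{Regime 1, $\ln\ei=o(\ln F)$}
Here $L^*\sim\frac{r\ln(1/\beta)}{\ln\ei}Fh$, as in Theorem~\ref{thm:negdep}. For random substitutions with $B/K\to\infty$ we have $Fh=(1+o(1))\ei B$. The optimal linear load for worst-case changes in this regime is $(2+o(1))\ei(K-r)B$~\cite{GKN}. Random changes are therefore cheaper by the unbounded factor
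\[
(1+o(1))\,\frac{2(1-\beta)\ln\ei}{\beta\ln(1/\beta)} .
\]

\subsubsection{Regime 2, $\ei=F^{c}$ with $0<c<1$}
By Stirling's formula, $L^*\sim(\beta/s)Fh$, where $s\in(0,\beta)$ is the unique solution of
\[
H_2(s)-\beta H_2(s/\beta)=c\,H_2(\beta).
\]
The penalty is a constant strictly greater than one. For $\beta=c=\frac12$ it is about $1.42$.

\subsubsection{Regime 3, $\ei=F^{1-o(1)}$}
By~\eqref{eq:gamma}, $\gamma(\ln\ei)=(1-o(1))r$, so $L^*\sim Fh$. In particular, for every fixed joint distribution the $K$ caches can be updated at the cost of a single user who holds the whole file.

\subsection{The Yan et al.\ and Tang \& Ramamoorthy PDA}\label{sec:Yan}

Fix $q\ge2$ and let $m\to\infty$. The subfiles are the vectors $f\in\Zb_q^m$, and we write $f_{m+1}=f_1+\dots+f_m$. The users are the pairs $(u,v)\in[m+1]\times\Zb_q$, and user $(u,v)$ caches $f$ if $f_u=v$. Thus $K=q(m+1)$, $F=q^m$, $r=m+1$ and $\beta=1/q$.

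\begin{theorem}\label{thm:Yan}
For this placement and every update of size $\ei$,
\[
L^*\sim\frac{\ln F}{\ln\ei}\,Fh .
\]
\end{theorem}
\begin{proof}
Let $g=\lfloor(1-2\kappa)\log_q\ei\rfloor\le m$. Form a random group by choosing $g$ distinct indices $u\in[m+1]$ uniformly, and an independent uniform value $v$ for each. A demand $(f,(u,f_u))$ is served exactly when $u$ is chosen and all $g$ values agree with $f$. So this is a cover with $\theta=\frac g{m+1}q^{-g}$. We have $1/\theta\le(m+1)q^g\le\min\{2^K,K\ei^{1-2\kappa}\}$. Corollary~\ref{cor:scheme} gives
\[
L^*\lesssim\frac{m+1}{g}\,Fh=(1+o(1))\frac{\ln F}{\ln\ei}\,Fh .
\]

For the converse, discard the $q$ users with $u=m+1$. This at most doubles $\bar p$. The remaining users form a product of $m$ MN placements, which satisfies~\eqref{eq:pda} with $m$ in place of $r$ and is negatively dependent. Theorem~\ref{thm:negdep} gives $L^*\gtrsim\frac{m\ln q}{\ln\ei}Fh$, and $m\ln q=\ln F$.
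\end{proof}

\section{Conclusion and Discussion}\label{sec:conclusion}

We determined the first-order optimal load of random blind updates for the two standard families of PDAs, and for all negatively dependent placements when the update is sparse. In each case it is optimal to hash the subfiles shared by groups of users, with groups as large as possible subject to each cell containing many changes. Interference alignment and nonlinear coding bring no first-order gain.

Several cases are not settled. Theorems~\ref{thm:scheme} and~\ref{thm:converse} hold for every memoryless source, but we have shown that they match only under~\eqref{eq:size}. This leaves out updates of size polynomial in $K$, and sources for which $Fh/b$ and $F\eta$ have different exponents. For placements that are neither negatively dependent nor close to the MN placement we have only the bounds of Theorem~\ref{thm:any}, and a better estimate of $M(g)$ is the natural next step. Finally, we do not have a polynomial-time decoder that attains the optimal load for short subfiles.

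\appendices

\section{Proof of Lemma~\ref{lem:models}}\label{app:models}

For a fixed source, $h/b$ is a positive constant and $\eta\le1$, so~\eqref{eq:size} holds with $\ei=F$.

Consider the additive models, and let $\alpha=\ei/F\le\frac12$. Here $h=H(e_f)\ge H_2(\alpha)\ge2\alpha$. In the second model this gives $Fh/b\ge2\ei/B\ge\ei^{1-o(1)}$. In the first model $h=H_2(\alpha)+\alpha\log_2(2^B-1)\ge\alpha B$, so $Fh/b\ge\ei$. It remains to prove that
\begin{equation}\label{eq:etabound}
\eta\le5\alpha\ln(e/\alpha),
\end{equation}
since then $F\eta\le5(K+1)\ei=\ei^{1+o(1)}$. We use nats in the rest of this appendix.

We need the two-point logarithmic Sobolev inequality~\cite[Theorem~A.2]{DSC}. It states that for $z_0,z_1\ge0$ and $z=(1-\alpha)z_0+\alpha z_1$,
\begin{equation}\label{eq:lsi}
(1-\alpha)z_0\ln\frac{z_0}{z}+\alpha z_1\ln\frac{z_1}{z}\le c_\alpha\big(\sqrt{z_0}-\sqrt{z_1}\big)^2,
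\qquad c_\alpha=\frac{\alpha(1-\alpha)}{1-2\alpha}\ln\frac{1-\alpha}{\alpha},
\end{equation}
where $c_{1/2}=\frac12$. With $t=(1-\alpha)/\alpha$ we have $c_\alpha=\alpha\big(\ln t+\frac{\ln t}{t-1}\big)\le\alpha\ln(e/\alpha)$.

Drop the index $f$. Both $w$ and $x$ are uniform, and each of them is independent of the noise. Given a Markov chain $U-x-w$, the noise is independent of $(U,x)$. Let $J$ indicate that the noise is nonzero, and write $I_0=I(U;x)$. Then
\[
I(U;x|w)\le I(U;x|w,J)+I(U;J|w).
\]
When $J=0$ we have $x=w$. Given $J=1$, the chain $U-x-w$ is still Markov and $(U,x)$ has its original law. So the first term is at most $\alpha I_0$.

Since $J$ is independent of $w$, the second term equals $I(U,w;J)$. Let $P_j$ be the law of $(U,w)$ given $J=j$, and let $\Pi$ be the product of the laws of $U$ and $w$. Both $P_j$ have the same marginals as $\Pi$. By data processing, $D(P_j\|\Pi)=I(U;w|J=j)\le I_0$. Apply~\eqref{eq:lsi} to each value of $(U,w)$, and use the standard bound $\sum(\sqrt{P_j}-\sqrt\Pi)^2\le D(P_j\|\Pi)$. This gives
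\[
I(U,w;J)\le c_\alpha\sum\big(\sqrt{P_0}-\sqrt{P_1}\big)^2\le2c_\alpha\big(D(P_0\|\Pi)+D(P_1\|\Pi)\big)\le4c_\alpha I_0 .
\]
Hence $\eta\le\alpha+4c_\alpha$, which proves~\eqref{eq:etabound}.

\section{Proof of Lemma~\ref{lem:fano}}\label{app:fano}

We may assume $b'\le Zh$, since otherwise $\tau>1$. Fix $k$, write $X=\xcal_k$, and let $E$ indicate that user $k$ errs. When $E=0$, $\xb_X$ is determined by $(\cb,\wb_X)$. Therefore
\[
H(\xb_X|\cb,\wb_X)\le1+p_k\,H(\xb_X|\wb_X,E=1)\le3+\Eb[E\,\jmath_X(\xb)] ,
\]
where the second step uses Gibbs' inequality together with~\eqref{eq:j2}. By~\eqref{eq:j1}, $\jmath_X(\xb)$ has mean at most $Zh$ and variance at most $Zhb'$. Hence $\Eb[E\,\jmath_X(\xb)]\le p_kZh+\sqrt{Zhb'}$. Since $1\le b'\le Zh$,
\[
I(\cb;\xb_X|\wb_X)\ge Zh-p_kZh-\sqrt{Zhb'}-3\ge(1-p_k-\tau)Zh .
\]
Summing over $k$ and using $KZ=rF$ proves the lemma.

\section{Proof of Corollary~\ref{cor:efficient}}\label{app:efficient}

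Here $b=B$, and $\ei B\le Fh\le(1+o(1))\ei B$. The code has two parts.

The first part tells each user which of its subfiles have changed. Choose a uniformly random $\Fb_2$-linear map ${\bf A}:\Fb_2^B\to\Fb_{2^{2K}}$. With probability at least $1-F2^{-2K}$, we have ${\bf A}e_f\ne0$ for every changed subfile. With probability $1-o(1)$, at most $2\ei$ subfiles have changed. For each user $k$, send the syndrome of $({\bf A}x_f)_{f\in\xcal_k}$ under a Reed--Solomon code that corrects $2\ei$ errors, or send this vector itself if it is shorter. The user subtracts the corresponding quantity for $\wb$ and finds the changed positions by Reed--Solomon decoding~\cite{Massey}. This part costs $O(K^2\ei)=o(Fh)$ bits in total.

We may now treat the indicator $J_f$ of $e_f\neq0$ as part of the side information for $f$. The proof of Theorem~\ref{thm:scheme} uses $\jmath$ only through its nonnegativity, \eqref{eq:j1} and~\eqref{eq:j2}. Redefine the density of a candidate value $y$ for subfile $f$ to be $B$ if $J_f=1$, to be $0$ if $J_f=0$ and $y=w_f$, and to be $\infty$ otherwise. These three properties continue to hold, because the new density has mean $\ei B/F\le h$. So the code of Section~\ref{sec:scheme} works with the same load.

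With the new density, $\jmath_{C_i}(\yb)$ has the same value for all candidates that agree with $\wb$ on the unchanged positions, and no other candidate is plausible. Whenever the true file is plausible, the decoder therefore only has to solve the linear equations $\Hb_i\yb_{C_i}=\Hb_i\xb_{C_i}$, $i\in\ical_k$, for the changed subfiles. This is done by Gaussian elimination. Since $K\le\ei\le F$ and $N=O(K^3/\theta)=O(\ei)$, all matrices have size polynomial in $FB$. Finally, the random maps can be fixed by averaging.

\end{document}
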